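\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tri}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Minimal Triangulations of Infinitely Many $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every generalised triangulation of a closed $4$-manifold $\M$ has at least $2-3\chi(\M)$ pentachora. The bound is sharp: the connected sum of $k\ge1$ copies of $S^1\times S^3$ has complexity exactly $6k-4$. This appears to be the first infinite family of closed $4$-manifolds of known complexity. We also prove a vertex bound conjectured by Spreer and Tobin for all $4$-manifolds with $\chi\le2$, including the $4$-sphere, and show that a simply connected $4$-manifold requires at least $\frac32\beta_2-1$ pentachora.
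\end{abstract}

\section{Introduction}

The \emph{complexity} $c(\M)$ of a piecewise linear (PL) manifold $\M$ is the least number of simplices from which $\M$ can be assembled by gluing faces of codimension one in pairs. (It is called $\Delta$-complexity in \cite{FFM}.) Two faces of the same simplex may be glued, so the result is a \emph{generalised triangulation} and need not be a simplicial complex. It is \emph{minimal} if it has $c(\M)$ simplices. Minimality is hard to certify, because the classical lower bounds assume that each simplex has distinct vertices. Throughout, manifolds are closed, connected and PL, and $f_i$ is the number of $i$-dimensional faces of a triangulation.

For a surface with $\chi\le0$, counting faces gives $c=2-2\chi$. In dimension three, Jaco, Rubinstein and Tillmann \cite{JRT} determined the complexity of the lens spaces $L(2n,1)$, and further infinite families have followed; see \cite{HS} and its references.

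In dimension four, sharp bounds are known for more rigid kinds of triangulations. Walkup's lower bound theorem \cite{Walkup} says that a simplicial triangulation satisfies $f_4\ge4f_0-9\chi$, and equality occurs for connected sums of $S^3$-bundles over $S^1$. Smallest crystallisations are known for the standard simply connected $4$-manifolds \cite{BS}, and for connected sums of $k$ such bundles, where they have $8k+2$ pentachora \cite{BC}.

For generalised triangulations, exact values come from the census of triangulations with up to six pentachora \cite{BBS}. Spreer and Tobin \cite{ST1} triangulate all connected sums of $\mathbb{CP}^2$ and $S^2\times S^2$ with $2\beta_2+2$ pentachora. They, and independently Burke \cite{Burke}, conjecture that no simply connected $4$-manifold admits fewer. The lower bound established in \cite{ST2} is $(6\beta_2-4)/5$. As a route to better bounds, that paper conjectures that all triangulated $4$-manifolds satisfy
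\begin{equation}\label{eq:conj}
f_0\le\tfrac12f_4+4,
\end{equation}
and proves this for balanced triangulations and under a condition on the dual graph. We know of no infinite family of closed $4$-manifolds whose complexity has been determined.

\medskip

Our main result provides such a family.

\begin{theorem}\label{thm:complexity}
Let $\M$ be a connected sum of $k\ge1$ $S^3$-bundles over $S^1$, orientable or not. Then $c(\M)=6k-4$.
\end{theorem}

Minimality follows from an analogue of Walkup's theorem that holds for all generalised triangulations.

\begin{theorem}\label{thm:lbt}
Every triangulation of a $4$-manifold $\M$ satisfies
\[ f_4\ge 2f_0-3\chi(\M)-2. \]
If $\chi(\M)\le0$, then $f_4\ge2f_0-3\chi(\M)$. In particular:
\begin{enumerate}[label=(\alph*)]
\item $c(\M)\ge2-3\chi(\M)$ for every $\M$;
\item the conjectured bound \eqref{eq:conj} holds whenever $\chi(\M)\le2$, and hence for every triangulation of $S^4$.
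\end{enumerate}
\end{theorem}

The method also gives a bound for large positive Euler characteristic.

\begin{theorem}\label{thm:sc}
Every $4$-manifold satisfies $c(\M)\ge\frac32\chi(\M)-4$. If $\M$ is simply connected, this reads $c(\M)\ge\frac32\beta_2(\M)-1$.
\end{theorem}

We do not decide the conjectured bound $2\beta_2+2$, nor \eqref{eq:conj} for $\chi\ge3$, and we do not claim that the constant in Theorem~\ref{thm:sc} is optimal.

The main step is an \emph{upper} bound on the number of edges. We consider weights on the edges modulo those induced by weights on the vertices. This is the logarithmic form of discrete conformal equivalence \cite{Luo,BPS}. The dimension of this space can be estimated one pentachoron at a time, along an ordering of the dual graph that is a variant of an $st$-numbering \cite{LEC}. Counting along an ordering is the familiar idea behind shellings, and related face bounds appear in the theory of random tensors \cite{BGRR,CH}. The difficulty here lies in the loops and cut nodes of the dual graph. These cannot be avoided, since self-gluings are what bring the count down from $8k+2$ to $6k-4$.

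\medskip

Section~\ref{sec:background} fixes notation and Section~\ref{sec:setup} sets up the counting argument. Section~\ref{sec:bounds} proves the face bounds. Section~\ref{sec:series} constructs the minimal triangulations and identifies their PL types. Section~\ref{sec:complexity} deduces the theorems above, and lists all $f$-vectors of the manifolds in Theorem~\ref{thm:complexity}. No computer calculations are used.

\section{Background}\label{sec:background}

\subsection{Triangulations}

A \emph{triangulation} $\tri$ is a finite set of \emph{pentachora} ($4$-simplices), some of whose \emph{ridges} (tetrahedral faces) are glued in pairs by affine bijections. No ridge is glued to itself. The faces of $\tri$ are the resulting classes of faces of pentachora. We call $\tri$ \emph{closed} if every ridge is glued. It \emph{triangulates} $\M$ if the quotient space is PL-homeomorphic to $\M$ and no face is identified with itself by a map other than the identity.

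The \emph{dual graph} has a node for each pentachoron and an arc for each gluing. A gluing between two ridges of one pentachoron is a \emph{loop}. We apply graph-theoretic terms such as component, path and distance directly to triangulations. If the vertices of a pentachoron are labelled $0,\dots,4$, then $P_i$ denotes the ridge opposite $i$.

\subsection{4-Manifolds}

A triangulation of a $4$-manifold $\M$ satisfies the Dehn--Sommerville equations \cite[Section 3.1]{ST2}
\[ f_0-f_1+f_2-f_3+f_4=\chi(\M),\qquad 2f_1-3f_2+4f_3-5f_4=0,\qquad 2f_3=5f_4. \]
Thus $f_4$ is even, the pair $(f_0,f_4)$ determines the $f$-vector, and
\begin{equation}\label{eq:ds}
f_1=3f_0-3\chi(\M)+\tfrac12f_4.
\end{equation}
Moreover $f_1\ge f_0$, since the $1$-skeleton is connected and contains a closed walk of length three, and so is not a tree.

We use the following standard consequences of the PL disc theorem \cite{RS}. There are two $S^3$-bundles over $S^1$, distinguished by orientability. If we remove the interiors of two disjoint balls from $\M$ and identify the boundary spheres, we obtain the connected sum of $\M$ with one of these bundles. A connected sum of $k$ such bundles is determined by $k$ and its orientability, and has Euler characteristic $2-2k$.

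\section{Setup}\label{sec:setup}

Nothing in this section or the next requires a triangulation to be a manifold.

\subsection{Pieces and Clusters}

A \emph{piece} $X$ is a triangulation in which each unglued ridge, or \emph{port}, is declared to be an \emph{input} or an \emph{output}. We write $n(X)$, $i(X)$ and $o(X)$ for the numbers of pentachora, inputs and outputs.

A \emph{splitting} of $X$ is an ordered partition $X_1,\dots,X_m$ of its pentachora. Each part keeps its internal gluings and its ports from $X$. A gluing between $X_a$ and $X_b$ with $a<b$ is undone, and yields an output of $X_a$ and an input of $X_b$. Both $n$ and $o-i$ are additive under splittings.

Let $X$ be connected with at least one port, and let $\Delta$ be a pentachoron of $X$. A \emph{pendant piece at $\Delta$} is a component of $X-\Delta$ that contains no port of $X$. Its own ports come from gluings to $\Delta$. We declare them inputs, and call their number the \emph{width} of the pendant piece. \emph{A loop at $\Delta$ also counts as a pendant piece.} It is the empty piece of width two, with $n=0$, $i=2$ and $o=0$.

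A \emph{cluster} with \emph{centre} $\Delta$ is a connected piece all of whose ports belong to $\Delta$. It consists of $\Delta$ and the pendant pieces at $\Delta$.

\begin{lemma}\label{lem:peel}
Let $X$ be a connected piece with an input and an output. Then $X$ has a splitting into clusters, each of which has an input and an output. The pendant pieces of these clusters are pendant pieces of $X$.
\end{lemma}
\begin{proof}
Among the pentachora carrying an input, let $\Delta$ be one at maximal distance from the set of pentachora carrying an output. Let $X_1$ consist of $\Delta$ and its pendant pieces, and put it first. It has an input. It also has an output: either $\Delta$ carries an output of $X$, or a shortest path from $\Delta$ to an output leaves $X_1$.

Let $X'$ be a component of $X-X_1$. It has an input coming from a gluing to $\Delta$. As it is not pendant, it contains a port of $X$. If this port is an input, then by the choice of $\Delta$ a shortest path from it to an output avoids $\Delta$. So $X'$ has an output in either case. Apply induction to each $X'$, noting that a pendant piece of $X'$ is a pendant piece of $X$.
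\end{proof}

\subsection{Edge Weights}

For a simplex $F$, let $W(F)$ be the space of $\QQ$-valued functions on the edges of $F$, modulo the functions of the form $ab\mapsto\phi(a)+\phi(b)$, where $\phi$ is a function on the vertices. On a triangle, every function has this form for a unique $\phi$. Hence $W$ has dimension $2$ for a tetrahedron and $5$ for a pentachoron.

For a tetrahedron $P$, summing over the three pairs of opposite edges identifies $W(P)$ with $\QQ^3/\QQ(1,1,1)$. An affine bijection $\gamma$ of tetrahedra induces an isomorphism $\gamma_*$, which permutes these coordinates. For a pentachoron $\Delta$, let $r_i\colon W(\Delta)\to W(P_i)$ be the restriction map, and let $e_{ab}\in W(\Delta)$ be the class of the indicator function of the edge $ab$.

\begin{lemma}\label{lem:local}
Let $\Delta$ be a pentachoron.
\begin{enumerate}[label=(\alph*)]
\item For $a\ne b$, the map $(r_a,r_b)$ is onto $W(P_a)\oplus W(P_b)$, and its kernel is spanned by $e_{ab}$. The restriction of $e_{ab}$ to each of the other three ridges is nonzero.
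\item The elements of $W(\Delta)$ vanishing on $j$ given ridges form a space of dimension $5,3,1,0,0,0$ for $j=0,1,2,3,4,5$.
\item The kernel of $r_a$ consists of the sums $\sum_{b\ne a}t_be_{ab}$, and the coefficients $t_b$ are unique up to a common additive constant. For $c\ne a$, index the coordinates of $W(P_c)$ by the edges at $a$. Then $r_c$ acts by deleting the coefficient $t_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y,z$ be the vertices other than $a$ and $b$. Each class has a unique representative vanishing on $xy$, $yz$, $zx$, $ax$ and $bx$. Its values on $by,bz$ are coordinates for $W(P_a)$, its values on $ay,az$ are coordinates for $W(P_b)$, and its value on $ab$ is free. On a ridge containing $ab$, the class $e_{ab}$ has coordinates $(1,0,0)$ in some order. This proves (a), and (b) follows.

A class in $\ker r_a$ has a representative supported on the edges at $a$. The four classes $e_{ab}$ sum to zero, and $\ker r_a$ has dimension three. This gives (c).
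\end{proof}

A \emph{section} of a triangulation assigns an element of $W(\Delta)$ to each pentachoron $\Delta$, in such a way that the restrictions to any two glued ridges correspond under the gluing.

\begin{lemma}\label{lem:sections}
The space of sections of a triangulation has dimension at least $f_1-f_0$.
\end{lemma}
\begin{proof}
Every function on the edges of the triangulation gives a section. Suppose this section is zero. Then on each pentachoron $\Delta$ the function is induced by some $\phi_\Delta$. On a ridge, $\phi_\Delta$ is determined by the values on the edges, so the $\phi_\Delta$ agree across gluings. They therefore define a function on the vertices of the triangulation. So the map from edge functions to sections has a kernel of dimension at most $f_0$.
\end{proof}

The next two lemmas describe the effect of one loop, and of four gluings between the same two pentachora.

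\begin{lemma}\label{lem:loop}
Let $\gamma\colon P_0\to P_1$ be an affine bijection between two ridges of $\Delta$. Then
\[ U_\gamma=\Big\{w=\textstyle\sum_{b=0}^3t_be_{4b}\ :\ \gamma_*r_0w=r_1w\Big\} \]
either has dimension at most one, or is the plane $t_0=t_1$.
\end{lemma}
\begin{proof}
Put $u=r_0w=(t_1,t_2,t_3)$, so that $r_1w=(t_0,t_2,t_3)$. Let $\pi$ be the coordinate permutation $\gamma_*$. The defining condition is
\[ (\pi-1)u=(t_0-t_1)(1,0,0)\quad\text{in }\QQ^3/\QQ(1,1,1). \]
In particular, $u$ determines $w\in U_\gamma$. So if $\dim U_\gamma\ge2$, the image of $\pi-1$ lies on the line spanned by $(1,0,0)$. If $\pi\ne1$, this image contains a difference of two distinct coordinate vectors. Such a vector has three distinct entries, so it does not lie on that line. Hence $\pi=1$, and the condition becomes $t_0=t_1$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $\Lambda$ and $\Theta$ be pentachora, labelled so that $P_a(\Lambda)$ is glued to $P_a(\Theta)$ by some affine map for each $a=0,1,2,3$. Suppose that every element of $\ker r_4\subset W(\Lambda)$ extends to a section of the pair. Then every section of the pair has the same value on $\Lambda$ and $\Theta$, where $W(\Lambda)$ and $W(\Theta)$ are identified using the labels.
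\end{lemma}
\begin{proof}
The gluing along $P_a$ acts on $W(P_a)$ by a coordinate permutation $\pi_a$. Let $w\in W(\Theta)$ extend $e_{04}\in W(\Lambda)$. Then $r_0w=0$, so $w=\sum_{b=1}^4t_be_{0b}$. Restricting to $P_1$, $P_2$ and $P_3$ shows that each of the triples
\[ (t_2,t_3,t_4),\qquad(t_1,t_3,t_4),\qquad(t_1,t_2,t_4) \]
has two equal entries and a third which exceeds them by $1$.

If $t_4$ were never the largest entry, then any two of $t_1,t_2,t_3$ would take the values $t_4$ and $t_4+1$ in some order. This is impossible. So, say, $t_2=t_3=t_4-1$, and the second triple gives $t_1=t_4-1$. Thus $w=e_{04}$.

In the same way, $e_{b4}$ extends to $e_{b4}$ for $b=1,2,3$. The restrictions of these four classes span $W(P_a)$, so $\pi_a=1$ for $a=0,1,2,3$. The difference between the two values of any section therefore vanishes on four ridges. It is zero by Lemma~\ref{lem:local}(b).
\end{proof}

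\section{Bounding the Numbers of Edges and Vertices}\label{sec:bounds}

In this section we prove two purely combinatorial inequalities.

\begin{theorem}\label{thm:faces}
Every closed connected triangulation satisfies
\begin{enumerate}[label=(\alph*)]
\item $f_1-f_0\le\frac32f_4+2$, and
\item $f_0\le\frac34f_4+4$.
\end{enumerate}
\end{theorem}

Equality holds in (a) for two pentachora glued along their boundaries by the identity. The coefficient $\frac34$ in (b) cannot be lowered, in view of the singular triangulations constructed in \cite{ST2}.

\subsection{Edges}

For a piece $X$, let $h(X)$ be the dimension of the space of sections that vanish on all inputs. Define the \emph{excess} of $X$ by
\[ g(X)=h(X)-\tfrac32n(X)-\tfrac12\big(o(X)-i(X)\big). \]
This is an integer, because $o+i\equiv n\pmod2$. An empty pendant piece has $h=0$ and $g=1$. By Lemma~\ref{lem:local}(b), the excess $g_j$ of a single pentachoron with $j$ inputs and $5-j$ outputs is
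\begin{equation}\label{eq:table}
g_0=1,\quad g_1=0,\quad g_2=-1,\quad g_3=-1,\quad g_4=0,\quad g_5=1.
\end{equation}

We use three rules.
\begin{enumerate}[label=(R\arabic*)]
\item For any splitting, $g(X)\le\sum_ag(X_a)$.
\item If $X'$ is obtained from $X$ by turning an input into an output, then $g(X)\le g(X')+1$.
\item Let $Y$ be a cluster with centre $\Delta$ and $j$ inputs. Consider the sections of $Y$ vanishing on the inputs. Suppose their values on $\Delta$ form a subspace of codimension $d$ in the space of all elements of $W(\Delta)$ vanishing on the inputs. Then $g(Y)\le g_j-d+\sum_Zg(Z)$, where $Z$ runs over the pendant pieces at $\Delta$.
\end{enumerate}
For (R1), a section vanishing on the inputs of $X$ and on $X_1,\dots,X_{a-1}$ vanishes on the inputs of $X_a$. Hence $h(X)\le\sum_ah(X_a)$, and the other terms are additive. Rule (R3) follows in the same way, since a section that is zero on $\Delta$ vanishes on all ports of the pendant pieces. For (R2), we have $h(X)\le h(X')$, and $o-i$ increases by two.

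\begin{proposition}\label{prop:main}
Let $X$ be a nonempty connected piece with at least one input.
\begin{enumerate}[label=(\alph*)]
\item If $X$ has an output, then $g(X)\le0$.
\item If $X$ has no output, then $g(X)\le1$. If $g(X)=1$, then $X$ has no pendant pieces and $i(X)\equiv2\pmod3$.
\item Suppose that $X$ has exactly two ports $P$ and $Q$, both inputs, and that $g(X)=1$. Then there is an affine bijection $\gamma\colon P\to Q$ such that $s|_Q=\gamma_*(s|_P)$ for every section $s$ of $X$.
\end{enumerate}
\end{proposition}

Part (c) says that a piece of width two with maximal excess constrains sections at least as much as a single gluing does. This lets us treat such a piece like a loop.

\begin{proof}
We prove the three statements together, by induction on $n(X)$.

\smallskip\noindent
\textbf{Step 1: a cluster $Y$ with $n(Y)\le n(X)$ and $1\le j\le4$ inputs has $g(Y)\le0$.}

The pendant pieces of $Y$ have width at most four. By part (b) and induction they have excess at most $1$, and those with excess $1$ have width two. Call the latter \emph{tight}, and note that loops are tight. If there are $\ell$ tight pendant pieces, then (R3) gives
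\[ g(Y)\le g_j-d+\ell. \]
If $\ell=0$, we are done by \eqref{eq:table}. If $\ell\ge1$ and $j\ge2$, then $j\in\{2,3\}$ and $\ell=1$, and we are done because $g_j=-1$.

It remains to show that $d\ge\ell$ when $j=1$ and $\ell\in\{1,2\}$. Label the centre so that the input is $P_4$ and a tight piece is attached along $P_0$ and $P_1$. Let $s$ be a section of $Y$ vanishing on $P_4$. Then the value of $s$ on the centre lies in $U_\gamma$, for some $\gamma\colon P_0\to P_1$ independent of $s$. For a loop this is the definition of a section, and otherwise it is part (c) and induction.

By Lemma~\ref{lem:loop}, either $d\ge2$ or $U_\gamma$ is the plane $t_0=t_1$. So $d\ge1$. If $\ell=2$, the other tight piece is attached along $P_2$ and $P_3$, and likewise either $d\ge2$ or it imposes $t_2=t_3$. The two equations are independent, so $d\ge2$ in every case.

\smallskip\noindent
\textbf{Step 2: proof of (a).}

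Split $X$ as in Lemma~\ref{lem:peel}. Each cluster has between one and four inputs, so (R1) and Step 1 give $g(X)\le0$.

\smallskip\noindent
\textbf{Step 3: proof of (b).}

Suppose first that $X$ has a pendant piece at some $\Delta$. Let $Y$ consist of $\Delta$ and all its pendant pieces. Split $X$ into the components of $X-Y$, followed by $Y$. Each of these components has an input and an output, so it has excess at most $0$ by (a). The cluster $Y$ has between one and four inputs. Hence $g(X)\le0$.

Now suppose that $X$ has no pendant pieces. Then $i(X)\ge2$, since a piece with only one port is a cluster whose centre has four glued ridges. Turn one input into an output to obtain $X'$. Lemma~\ref{lem:peel} splits $X'$ into single pentachora $\Delta_1,\dots,\Delta_m$ without loops, where $\Delta_a$ has $j_a\in\{1,2,3,4\}$ inputs. Then
\begin{equation}\label{eq:chain}
g(X)\le g(X')+1\le1+\sum_ag_{j_a}\le1.
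\end{equation}
If $g(X)=1$, then every $j_a$ is $1$ or $4$. So
\begin{equation}\label{eq:flow}
\sum_a(5-2j_a)=o(X')-i(X')=2-i(X)
\end{equation}
is divisible by three.

\smallskip\noindent
\textbf{Step 4: proof of (c).}

By (b), $X$ has no pendant pieces. Use the splitting from Step 3, with input $P$ and output $Q$. Equality holds throughout \eqref{eq:chain}, and every $j_a$ is $1$ or $4$. The sum \eqref{eq:flow} is zero, so some $j_a$ is $4$. Let $\Theta$ be the first pentachoron with four inputs, and let $S$ be the piece formed by the earlier ones.

The pentachoron $\Delta_1$ carries $P$, and each other pentachoron of $S$ is glued to exactly one earlier one. So the dual graph of $S$ is a tree rooted at $\Delta_1$. Let $F_1,\dots,F_4$ be the ridges of $S$ that are glued to $\Theta$.

By (R1) we have
\[ 0=g(X')\le g(S\cup\Theta)\le g(S)+g_4\le0. \]
Hence $g(S\cup\Theta)=g(S)+g_4$, which means $h(S\cup\Theta)=h(S)$. A section of $S\cup\Theta$ is determined by its restriction to $S$, by Lemma~\ref{lem:local}(b). Therefore
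\begin{equation}\label{eq:extend}
\text{every section of $S$ vanishing on $P$ extends over $\Theta$.}
\end{equation}
In particular, again by Lemma~\ref{lem:local}(b), no such section vanishes on exactly three of the $F_a$.

We claim that all four $F_a$ belong to one pentachoron. Let $\Delta$ be a pentachoron of $S$ and $E$ one of its outputs. We define a section $s_{\Delta,E}$ of $S$ that vanishes on $P$. On $\Delta$, take a nonzero element vanishing on both the input of $\Delta$ and $E$. By Lemma~\ref{lem:local}(a), it is nonzero on the other three ridges. Take zero on the descendants of $\Delta$ reached through $E$, and on all pentachora other than $\Delta$ that are not its descendants. Extend over the remaining descendants one at a time, which is possible because restriction to a ridge is onto.

Let $\Lambda$ be the last pentachoron of $S$ carrying some $F_a$, and suppose it carries exactly $\mu$ of them. No descendant of $\Lambda$ carries any.
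\begin{itemize}
\item If $\mu=1$, choose an output $E$ of $\Lambda$ that is not among the $F_a$. If $\mu=2$, let $E$ be one of the two $F_a$ on $\Lambda$. In both cases $s_{\Lambda,E}$ vanishes on exactly three of the $F_a$.
\item If $\mu=3$, let $\Delta$ carry the remaining one, say $F_1$. If $\Lambda$ is a descendant of $\Delta$, let $E$ be the output of $\Delta$ leading to it. Otherwise let $E$ be any output of $\Delta$ other than $F_1$. Then $s_{\Delta,E}$ is zero on $\Lambda$ and nonzero on $F_1$.
\end{itemize}
Each case contradicts \eqref{eq:extend}, so $\mu=4$.

Let $B$ be the input of $\Lambda$ and $B'$ the output of $\Theta$. Every element of $W(\Lambda)$ vanishing on $B$ extends by zero to a section of $S$. By \eqref{eq:extend}, Lemma~\ref{lem:pair} applies. So there is an affine bijection $\beta\colon B\to B'$ with $s|_{B'}=\beta_*(s|_B)$ for every section $s$ of $X$. If $X=\Lambda\cup\Theta$, this proves (c).

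Otherwise, delete $\Lambda$ and $\Theta$. If neither $B$ nor $B'$ is a port of $X$, glue the two freed ridges together by composing $\beta$ with the two old gluings. If one of them is a port, let the single freed ridge become an input in its place, identified with that port in the same manner. We obtain a connected piece $X^-$ with two inputs and no outputs.

Sections of $X$ restrict to sections of $X^-$, with corresponding values on the ports. A section that vanishes on the ports of $X$ and on $X^-$ is determined by its value on $\Lambda$, and this value vanishes on $B$. So $h(X^-)\ge h(X)-3$. As $n(X^-)=n(X)-2$, we get $g(X^-)\ge1$. By induction, $g(X^-)=1$ and (c) holds for $X^-$. Hence (c) holds for $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}(a)]
The dual graph of $\tri$ is $5$-regular, so it contains a cycle, possibly a loop. Undo one gluing on this cycle, and declare one of the two ridges an input and the other an output. The resulting piece $X$ is connected, so $h(X)\le\frac32f_4$ by Proposition~\ref{prop:main}(a). The sections of $\tri$ that vanish on the chosen ridge have codimension at most two among all sections of $\tri$, and they are among those counted by $h(X)$. Lemma~\ref{lem:sections} now gives $f_1-f_0\le\frac32f_4+2$.
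\end{proof}

\subsection{Vertices}

The vertex bound follows the same scheme. Let $h'(X)$ be the number of vertices of $X$ that do not lie on an input, and put
\[ g'(X)=h'(X)-\tfrac34n(X)-\tfrac14\big(o(X)-i(X)\big). \]
Since $h'(X)$ is the dimension of the space of vertex functions vanishing on the inputs, (R1) holds for $g'$. Rule (R2) holds with $\frac12$ in place of $1$. An empty pendant piece has $g'=\frac12$.

\begin{lemma}\label{lem:vertices}
Let $X$ be a nonempty connected piece with at least one input. Then $g'(X)\le\frac12$, and $g'(X)\le0$ if $X$ has an output.
\end{lemma}
\begin{proof}
We use induction on $n(X)$. Suppose first that $X$ is a cluster with $j$ inputs, $o$ outputs and $\ell$ pendant pieces. Let $\varepsilon$ be the number of vertices of $X$ that belong to the centre and do not lie on an input. Then $\varepsilon=0$ if $j\ge2$, and $\varepsilon\le1$ if $j=1$. Each pendant piece has $g'\le\frac12$ by induction, so
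\[ g'(X)\le\varepsilon-\tfrac34-\tfrac14(5-2j)+\tfrac12\ell=\varepsilon+\tfrac12(j+\ell-4). \]
If $\varepsilon=0$, then $\ell\le5-j-o$ gives $g'(X)\le\frac12(1-o)$, as required.

Now let $\varepsilon=1$, so that $j=1$. Label the centre so that the input is $P_4$. We claim that no pendant piece has width one. Suppose such a piece $Z$ is attached along $P_0$. Starting at a triangle of $P_0$ and following the gluings of $Z$ around it, we return to a different triangle of $P_0$. So $Z$ identifies the four triangles of $P_0$ in two pairs. The triangle $123$ is then identified with a triangle containing the vertex $4$. Thus $4$ is identified with a vertex of $P_4$, contrary to $\varepsilon=1$.

It follows that $\ell\le\lfloor(4-o)/2\rfloor$, while $g'(X)\le\frac12(\ell-1)$. This is at most $\frac12$, and at most $0$ if $o\ge1$. So the lemma holds for clusters with at most $n(X)$ pentachora.

For a general piece with an output, apply Lemma~\ref{lem:peel} and (R1). If there is no output and there are at least two inputs, turn one input into an output and apply (R2). If there is only one port, then $X$ is a cluster.
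\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}(b)]
Form $X$ as in the proof of part (a). By Lemma~\ref{lem:vertices}, $h'(X)\le\frac34f_4$. At most four further vertices lie on the input, and $\tri$ has no more vertices than $X$.
\end{proof}

\section{The Triangulations $\mathcal{O}(k)$ and $\mathcal{N}(k)$}\label{sec:series}

In this section we construct one-vertex triangulations $\mathcal{O}(k)$ and $\mathcal{N}(k)$ with $6k-4$ pentachora. They triangulate the orientable and the non-orientable connected sum of $k$ bundles, respectively.

Let $C$ be the circle with one vertex and one edge. For a triangulated surface $\Sigma$, the join $C\star\Sigma$ has one pentachoron for each triangle of $\Sigma$. This pentachoron is the join of an interval with the triangle $F$, and its two ridges containing $F$ are folded together about $F$. We call a pentachoron with such a loop \emph{snapped}.

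The join $C\star C$ is a $3$-sphere made of one tetrahedron $pqxy$, with gluings $pxy\to qxy$ and $pqx\to pqy$. Both gluings preserve the order $p<q<x<y$. They are therefore compatible with the staircase triangulation of the prism $pqxy\times[0,1]$. This gives a triangulation $\mathcal{K}$ of $S^3\times[0,1]$ with four pentachora and no interior vertices, each end of which is a copy of $C\star C$. A doubled prism plays a similar role in \cite{ST1}.

\subsection{The Two Bundles}

That $S^1\times S^3$ has a triangulation with two pentachora is known from the census \cite{BBS}. We need one containing a snapped pentachoron.

\begin{lemma}\label{lem:base}
Each $S^3$-bundle over $S^1$ has a one-vertex triangulation with two pentachora, both snapped.
\end{lemma}
\begin{proof}
Write $S^3=C\star C$. Let $G(a,b)\subset S^3\times\RR$ be the graph of the function that is affine on the tetrahedron, equals $a$ on the first circle, and equals $b$ on the second. Let $\varphi$ be the automorphism of $C\star C$ sending $(p,q,x,y)$ to either $(x,y,p,q)$ or $(x,y,q,p)$. The first choice preserves orientation and the second reverses it. Put $\tau(z,t)=(\varphi(z),t+1)$. The quotient $(S^3\times\RR)/\langle\tau\rangle$ is the orientable or the non-orientable bundle, respectively.

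We have $\tau G(a,b)=G(b+1,a+1)$, so the translates of $G(1,0)$ form the increasing sequence
\[ \dots,\ G(1,0),\ G(1,2),\ G(3,2),\ G(3,4),\ \dots \]
Hence the region between $G(1,0)$ and $G(1,2)$ is a fundamental domain. The quotient is obtained from it by gluing the bottom to the top using $\tau$.

This region is the join of the first circle, at height $1$, with the annulus formed by the second circle times $[0,2]$. Triangulating the annulus with two triangles divides the region into two snapped pentachora. All vertices lie in one orbit of $\tau$. No face is identified with itself, because $\tau$ shifts heights.
\end{proof}

We denote these two triangulations by $\mathcal{O}(1)$ and $\mathcal{N}(1)$; see Table~\ref{tab:base}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Pentachoron & Tet 0123 & Tet 0124 & Tet 0134 & Tet 0234 & Tet 1234\\ \hline\hline
0 & 1 (3401) & 1 (0124) & 1 (0123) & 0 (1234) & 0 (0234)\\ \hline
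1 & 0 (0134) & 0 (0124) & 0 (2301) & 1 (1234) & 1 (0234)\\ \hline
\end{tabular}
\caption{Gluing table for $\mathcal{O}(1)$, in the notation of \cite{ST1}. For $\mathcal{N}(1)$, replace $(3401)$ by $(3410)$ and $(2301)$ by $(3201)$.}
\label{tab:base}
\end{table}

\subsection{Adding a Handle}

\begin{lemma}\label{lem:handle}
Let $\tri$ be a triangulation of a $4$-manifold $\M$ that contains a snapped pentachoron. Then $\M\#(S^1\times S^3)$ has a triangulation with six more pentachora and the same number of vertices, which again contains a snapped pentachoron.
\end{lemma}
\begin{proof}
The snapped pentachoron is the image in $\M$ of $C\star F$, where $F$ is a triangle. This image is embedded away from $C\star\partial F$. So we may retriangulate $F$, keeping its boundary, without changing the PL type.

Inside $F$, draw two loop edges based at one corner, bounding discs $D_1$ and $D_2$ that meet only at this corner. Triangulate each $D_a$ by a single triangle, as the cone over its boundary. The rest of $F$ is a pentagon, which we divide into three triangles. The snapped pentachoron has now been replaced by five snapped pentachora. Two of them are the $4$-balls $C\star D_a$. Each of these has boundary $C\star C$, and its interior is embedded in $\M$.

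Remove these two pentachora, and glue the two ends of $\mathcal{K}$ to the two freed ridges. The ends of $\mathcal{K}$ induce the same identifications on these ridges as the removed pentachora did. So no face becomes identified with itself.

Each $C\star D_a$ is the union of a collar $S^3\times[0,1]$ and a smaller ball, and the two smaller balls are disjoint and embedded in $\M$. Regard $\mathcal{K}$ as the two collars placed end to end. The new space is then $\M$ with the interiors of the smaller balls removed and their boundaries identified. It is the connected sum of $\M$ with an $S^3$-bundle over $S^1$.

Exchanging $p$ and $q$ is an orientation-reversing automorphism of $C\star C$. By composing one of the two new gluings with it if necessary, we make this summand $S^1\times S^3$.

The number of pentachora has changed by $-1+5-2+4=6$. The only new vertices were the centres of the $D_a$, and these have been removed. The three snapped pentachora over the pentagon remain.
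\end{proof}

Applying Lemma~\ref{lem:handle} $k-1$ times to $\mathcal{O}(1)$ and $\mathcal{N}(1)$ yields $\mathcal{O}(k)$ and $\mathcal{N}(k)$. Each has one vertex and $6k-4$ pentachora.

\section{Identifying the Complexity}\label{sec:complexity}

We now combine the face bounds with the Dehn--Sommerville equations.

\begin{proof}[Proof of Theorem~\ref{thm:lbt}]
Write $\chi=\chi(\M)$. Substituting \eqref{eq:ds} into Theorem~\ref{thm:faces}(a) gives
\[ 2f_0-3\chi+\tfrac12f_4\le\tfrac32f_4+2, \]
which is the first inequality. For $\chi\le2$ it gives $f_4\ge2f_0-8$, and this is \eqref{eq:conj}.

Suppose that $\chi\le0$. If $\M$ is orientable, then $\chi=2-2\beta_1+\beta_2$ forces $\beta_1\ge1$, so $\M$ has connected covers of every finite degree. If $\M$ is not orientable, the same applies to its orientable double cover. In both cases $\M$ has a connected cover of some degree $N\ge3$. Lifting the triangulation multiplies $f_0$, $f_4$ and $\chi$ by $N$, so the first inequality gives
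\[ f_4-2f_0+3\chi\ge-2/N>-1. \]
The left-hand side is an integer, so it is non-negative. Since $f_0\ge1$, we get $c(\M)\ge2-3\chi$. For $\chi>0$ this last bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Here $\chi(\M)=2-2k$, so Theorem~\ref{thm:lbt} gives $c(\M)\ge6k-4$. The bound is attained by $\mathcal{O}(k)$ or $\mathcal{N}(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
By \eqref{eq:ds}, the inequality $f_1\ge f_0$ and Theorem~\ref{thm:faces}(b),
\[ 3\chi(\M)=3f_0-f_1+\tfrac12f_4\le2f_0+\tfrac12f_4\le2f_4+8. \]
If $\M$ is simply connected, then $\chi(\M)=\beta_2(\M)+2$.
\end{proof}

For the manifolds of Theorem~\ref{thm:complexity}, the lower bound is the only restriction on face numbers beyond the Dehn--Sommerville equations.

\begin{corollary}
Let $\M$ be a connected sum of $k\ge1$ $S^3$-bundles over $S^1$. Then $\M$ has a triangulation with $f_0\ge1$ vertices and $f_4$ pentachora if and only if $f_4$ is even and $f_4\ge2f_0+6k-6$. In particular, every minimal triangulation of $\M$ has one vertex.
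\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:lbt}. For sufficiency, start from $\mathcal{O}(k)$ or $\mathcal{N}(k)$. In a snapped pentachoron $C\star F$, subdividing $F$ into three triangles adds one vertex and two pentachora, and leaves snapped pentachora available. Do this $f_0-1$ times. Then apply $2$-$4$ Pachner moves until there are $f_4$ pentachora. Such a move can be made at any ridge between two distinct pentachora, and it adds two pentachora and no vertex.
\end{proof}

Finally, the rate of six pentachora per handle is the same for every $4$-manifold.

\begin{corollary}
For every $4$-manifold $\M$, we have $c\big(\M\#(\#^kS^1\times S^3)\big)=6k+O(1)$ as $k\to\infty$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:lbt} gives the lower bound $6k+2-3\chi(\M)$. For the upper bound, Lemma~\ref{lem:handle} shows that it suffices to find one triangulation of $\M$ with a snapped pentachoron. Take the $4$-sphere $C\star\Sigma$, where $\Sigma$ is a triangulated $2$-sphere. Five nested $1$-$5$ moves inside one of its pentachora create a pentachoron spanned by five new vertices, which is embedded. Use it to form the connected sum with a simplicial triangulation of $\M$. The other pentachora of $C\star\Sigma$ remain snapped.
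\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} B.~Basak and M.~R.~Casali. Lower bounds for regular genus and gem-complexity of PL $4$-manifolds. \emph{Forum Math.} 29 (2017), 761--773.

\bibitem{BS} B.~Basak and J.~Spreer. Simple crystallizations of $4$-manifolds. \emph{Adv. Geom.} 16 (2016), 111--130.

\bibitem{BPS} A.~I.~Bobenko, U.~Pinkall and B.~A.~Springborn. Discrete conformal maps and ideal hyperbolic polyhedra. \emph{Geom. Topol.} 19 (2015), 2155--2215.

\bibitem{BGRR} V.~Bonzom, R.~Gurau, A.~Riello and V.~Rivasseau. Critical behavior of colored tensor models in the large $N$ limit. \emph{Nuclear Phys. B} 853 (2011), 174--195.

\bibitem{Burke} R.~A.~Burke. Practical software for triangulating and simplifying $4$-manifolds. \emph{J. Comput. Geom.} 16 (2025). arXiv:2402.15087.

\bibitem{BBS} R.~A.~Burke, B.~A.~Burton and J.~Spreer. Small triangulations of $4$-manifolds and the $4$-manifold census. \emph{Discrete Comput. Geom.} (2026). arXiv:2412.04768.

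\bibitem{CH} S.~Carrozza and S.~Harribey. Melonic large $N$ limit of $5$-index irreducible random tensors. arXiv:2104.03665.

\bibitem{FFM} S.~Francaviglia, R.~Frigerio and B.~Martelli. Stable complexity and simplicial volume of manifolds. \emph{J. Topol.} 5 (2012), 977--1010.

\bibitem{HS} W.~Hobkirk and J.~Spreer. The complexity of $L(3n,1)$. arXiv:2611.41185.

\bibitem{JRT} W.~Jaco, J.~H.~Rubinstein and S.~Tillmann. Minimal triangulations for an infinite family of lens spaces. \emph{J. Topol.} 2 (2009), 157--180.

\bibitem{LEC} A.~Lempel, S.~Even and I.~Cederbaum. An algorithm for planarity testing of graphs. In \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 215--232.

\bibitem{Luo} F.~Luo. Combinatorial Yamabe flow on surfaces. \emph{Commun. Contemp. Math.} 6 (2004), 765--780.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

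\bibitem{ST1} J.~Spreer and L.~Tobin. Small triangulations of simply connected $4$-manifolds. arXiv:2501.18933.

\bibitem{ST2} J.~Spreer and L.~Tobin. Vertex bounds in triangulated $d$-manifolds and an application to $4$-manifold complexity. arXiv:2401.11152.

\bibitem{Walkup} D.~W.~Walkup. The lower bound conjecture for $3$- and $4$-manifolds. \emph{Acta Math.} 125 (1970), 75--107.

\end{thebibliography}

\end{document}
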